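# A Bayesian distance test for monotonicity: the correct separation rate, with an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Salomond (2018) states that a Bayesian test for monotonicity, based on a random histogram prior, detects $\alpha$-Hölder alternatives at supremum distance $n^{-\alpha/(2\alpha+1)}$, up to logarithmic factors. We show that this statement is false for every prior it covers, so it cannot be proved at its stated strength. The control of the type I error is correct for a large enough threshold, and we give it a short proof. The exact separation rate of the test is $(\log n/n)^{\alpha/(2\alpha+2)}$. The announced rate is recovered by maximizing the posterior probability of the alternative over the number of bins instead of averaging it. The proofs are self-contained and use no entropy bounds, auxiliary tests or general contraction theorems.

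## 1 Introduction

When two hypotheses share a boundary, posterior probabilities may fail to identify a parameter lying on it. A classical remedy is to enlarge the null; see Berger and Delampady (1987) and Rousseau (2007). Salomond (2018) develops this into a general method. Given a discrepancy $D$ from the null, a threshold $\tau$ and a number $\gamma\in(0,1)$ fixed by the costs of the two errors, the decision is

$$
\delta_n^\pi=\mathbb I\{\Pi(D>\tau\mid Y)>\gamma\}.\tag{1}
$$

The main result of that paper, its Theorem 4, concerns monotonicity of a regression function, and its Theorem 3 is the analogue for positivity. The prior draws a histogram with a random number $k$ of equal bins. Both errors are asserted to vanish uniformly when the alternatives are $\alpha$-Hölder and at supremum distance from the null greater than

$$
\rho_n(\alpha)=Mv_n(\log n/n)^{\alpha/(2\alpha+1)},\tag{2}
$$

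where $v_n$ is $1$ or $\sqrt{\log n}$ according to the prior on $k$. We know of no other proof of this assertion, and of no earlier correction. The related results of Chakraborty and Ghosal (2021) use the $L_1$ and Hellinger distances, and our counterexample does not concern them.

Work on estimation gives reason to doubt (2). Arbel, Gayraud and Rousseau (2013) showed that sieve priors can be suboptimal for pointwise loss. Closest to the present paper, Castillo and Ročková (2021) obtained the lower bound

$$
r_n(\alpha)=(\log n/n)^{\alpha/(2\alpha+2)}
$$

for the supremum norm contraction of flat dyadic trees in white noise. The exponent, and the underfitting that causes it, are theirs. Poor estimation need not imply poor testing, but we show that here it does. We also prove the matching upper bound, with non-conjugate priors and unknown variance. Our repair uses the multiscale principle of Dümbgen and Spokoiny (2001) and Baraud, Huet and Laurent (2005). Yoo and van der Vaart (2017) similarly obtain adaptive estimation by comparing posteriors across resolutions.

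The original argument passes through Kullback–Leibler neighbourhoods, covering numbers, three families of exponentially consistent tests and the general theory of Ghosal and van der Vaart (2007). We use two direct observations instead. Given $k$ and the variance, the posterior density of each height is at most a constant times a Gaussian density. Moreover, two values of $k$ can be compared by one explicit inequality, in the manner of Schwarz (1978).

Section 2 describes the obstruction, Section 3 states the results and Section 4 proves them. The auxiliary results are proved in the appendices.

## 2 Resolution problems

This section is informal and is not used in the proofs. Consider a bump of width $h$ and height $h^\alpha$ on a flat background. Resolving it takes about $1/h$ equal bins, which cost about $h^{-1}\log n$ in log marginal likelihood. The gain in fit is about $nh^{2\alpha+1}$. The posterior should therefore ignore the bump unless $nh^{2\alpha+2}\gtrsim\log n$, that is, unless its height is at least of order $r_n(\alpha)$.

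This locates the gap in Salomond (2018). The proof under the alternative takes the histogram approximation error to be at most $\rho_n(\alpha)/4$ on a set of the form $\{k\le C_1k_n\}$. Such a bound needs $k$ to be large, whereas only an upper bound on $k$ is established.

## 3 Shape constraints testing

### 3.1 Statistical setting

We observe
$$
Y_j=f(j/n)+\sigma_0\epsilon_j,\qquad j=1,\dots,n,
$$
with independent standard Gaussian $\epsilon_j$ and $0<\underline\sigma\le\sigma_0\le\bar\sigma$. Let $f_{\omega,k}$ take the value $\omega_i$ on the bin $[(i-1)/k,i/k)$, the last bin being closed. Under the prior, $k\sim\pi$ and $\sigma\sim\pi_\sigma$ are independent, and given these the $\omega_i$ are independent with density $g$. We keep the assumptions of Salomond (2018).

- **C1.** $\pi_\sigma$ is a bounded continuous density, positive on $(0,\bar\sigma)$.
- **C2.** $g$ is bounded, continuous and everywhere positive.
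- **C3.** $\pi(1)>0$ and, for $k\ge2$, $e^{-C_dk\lambda(k)}\le\pi(k)\le e^{-C_uk\lambda(k)}$, where $C_d,C_u>0$ and either $\lambda\equiv1$ or $\lambda=\log$.

The value $k=1$ is set apart in C3 only because $\lambda=\log$ would otherwise force $\pi(1)=1$.

Let $\mathcal H(\alpha,L)$ be the ball of radius $L$ for the norm $\|f\|_\infty+\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$, and let $d_\infty$ be the supremum distance. The threshold in (1) is
$$
\tau=\tau_n^k=M_0\xi_k,\qquad \xi_k=\sqrt{k\log n/n}.
$$
We fix $K,L>0$ and $\alpha_0\in(0,1]$. **All limits below are uniform in $\sigma_0\in[\underline\sigma,\bar\sigma]$ and $\alpha\in[\alpha_0,1]$.**

### 3.2 Testing for monotonicity

Let $\mathcal F$ be the set of non-increasing functions on $[0,1]$, and let $\mathcal F(K)$ consist of those bounded by $K$ in absolute value. The discrepancy is
$$
D(u)=\sup_{x\le y}\{u(y)-u(x)\}.
$$
We measure separation from $\mathcal F$. For $f\in\mathcal H(\alpha,L)$ and $K\ge L$, truncation shows that this equals separation from $\mathcal F(K)$. For $K<L$, the latter would count some constant functions as alternatives.

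**Theorem 1.** *Under C1–C3 there are positive constants $M_*$, $M$ and $c_0$ such that the following hold.*

*(a) If $M_0\ge M_*$, then $\sup_{f\in\mathcal F(K)}\mathrm E_f\delta_n^\pi\to0$.*

*(b) For every $M_0>0$,*
$$
\sup\{\mathrm E_f(1-\delta_n^\pi):f\in\mathcal H(\alpha,L),\ d_\infty(f,\mathcal F)>Mr_n(\alpha)\}\to0 .
$$

*(c) There are $f_n\in\mathcal H(\alpha,L)$ with $d_\infty(f_n,\mathcal F)\ge c_0r_n(\alpha)$ such that $\mathrm E_{f_n}\delta_n^\pi\to0$ for every $M_0>0$.*

We have $\rho_n(\alpha)=o(r_n(\alpha))$ and $d_\infty(f_n,\mathcal F(K))\ge d_\infty(f_n,\mathcal F)$. Part (c) therefore disproves Theorem 4 of Salomond (2018): whatever the constant in (2), the maximal type II error tends to one. For Lipschitz alternatives the true exponent is $1/4$, not $1/3$.

The original statement allows any $M_0>0$, although its proof takes $M_0$ large. The restriction in (a) cannot be removed.

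**Proposition 1.** *Under C1–C3, if $M_0$ is small enough, then $\mathrm E_f\delta_n^\pi\to1$ for the function $f(x)=K(1/2-x)_+$, which belongs to $\mathcal F(K)$.*

The rule (1) averages $\Pi(D>\tau_n^k\mid Y,k)$ over the posterior of $k$. Replacing the average by a maximum gives
$$
\delta_n^*=\mathbb I\Big\{\max_{k\le n/\log n}\Pi\big(D(f_{\omega,k})>\tau_n^k\mid Y,k\big)>\gamma\Big\}.
$$
This test does not depend on $\alpha$, and it attains (2) with $v_n=1$.

**Theorem 2.** *Assume C1 and C2, and let $M_0\ge M_*$. Then $\sup_{f\in\mathcal F(K)}\mathrm E_f\delta_n^*\to0$ and, for some $M'>0$,*
$$
\sup\{\mathrm E_f(1-\delta_n^*):f\in\mathcal H(\alpha,L),\ d_\infty(f,\mathcal F)>M'(\log n/n)^{\alpha/(2\alpha+1)}\}\to0 .
$$

### 3.3 Testing for positivity

Here the null is the set $\mathcal F_+$ of bounded positive functions, and $D(u)=-\inf u$.

**Theorem 3.** *With this discrepancy, Theorems 1 and 2 hold with $\mathcal F_+$ in place of $\mathcal F$, and with $c_0$ and $f_n$ allowed to depend on $M_0$. The type I error is taken over $\mathcal F_+\cap\{\mathcal F(K)\cup\mathcal H(\alpha_0,L)\}$ in Theorem 1, and over $\{f\in\mathcal F_+:\|f\|_\infty\le K\}$ in Theorem 2.*

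Thus (2) fails for positivity too. These null classes are smaller than the original one, which is all of $\mathcal F_+$. Appendix D shows that the type I claim over all of $\mathcal F_+$ is false.

## 4 Proofs

### 4.1 Auxiliary results

Throughout, $n$ is large. The positive constants $c,C$ may change from line to line and depend only on the prior and on $K,L,\alpha_0,\underline\sigma,\bar\sigma$. We may assume $\alpha_0\le1/2$. We use C3 only through
$$
\pi(k)\ge e^{-Ck\log n}\quad(k\le n),\qquad \Pi(k>t)\le Ce^{-ct}.
$$

Let $\|\cdot\|$ be the Euclidean norm of the vector of values at the design points. For $k\le n/2$, the number $n_i$ of design points in bin $i$ satisfies $n/(2k)\le n_i\le2n/k$. Let $P_ku$ be the histogram whose heights are the averages $\bar u_i$ over these points. On $\mathbb R^n$, $P_k$ is an orthogonal projection. Put
$$
b_k=\|f-P_kf\|,\qquad R_k=\|Y-P_kY\|^2,\qquad B=\max(3K,L).
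$$

If $f\in\mathcal H(\alpha,L)$, then $\|f-P_kf\|_\infty\le Lk^{-\alpha}$. If $f\in\mathcal F(K)$, its oscillations on the bins sum to at most $2K$, so $b_k^2\le8K^2n/k$. Hence, with $\beta=\alpha$ and $\beta=1/2$ respectively,
$$
\|f\|_\infty\le B,\qquad b_k^2\le B^2nk^{-2\beta}\quad(k\le n/2).\tag{3}
$$

**The noise.** Let $\mathcal E$ be the event that $|\|\epsilon\|^2-n|\le n^{2/3}$ and that, for all $k\le n/2$,
$$
\|P_k\epsilon\|_\infty\le4\xi_k,\qquad \|P_k\epsilon\|^2\le2k+\sqrt{\log n},\qquad |\langle f-P_kf,\epsilon\rangle|\le2b_k\sqrt{\log n}.
$$
By the Gaussian tail bound and $\mathrm Ee^{\chi_k^2/4}=2^{k/2}$, these three inequalities fail with probabilities at most $2kn^{-4}$, $(2/e)^{k/2}e^{-\sqrt{\log n}/4}$ and $2n^{-2}$. Summing over $k$, and applying Chebyshev's inequality to $\|\epsilon\|^2$, gives $P(\mathcal E)\to1$ uniformly in $f$. From now on we work on $\mathcal E$, with $\|f\|_\infty\le B$.

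**The posterior.** Up to a constant factor, the likelihood is $p=\sigma^{-n}\exp\{-\|Y-f_{\omega,k}\|^2/(2\sigma^2)\}$. For $k\le n/2$, put $T_i=\sqrt{n_i}(\omega_i-\bar Y_i)/\sigma$. By Pythagoras' theorem,
$$
p=\sigma^{-n}e^{-R_k/(2\sigma^2)}\prod_{i=1}^ke^{-T_i^2/2}.
$$
So, given $(Y,k,\sigma)$, the $T_i$ are independent with densities
$$
z_i^{-1}e^{-t^2/2}\,g(\bar Y_i+\sigma t/\sqrt{n_i}),\tag{4}
$$
where $z_i$ is the normalizing constant. Given $(Y,\sigma)$, the probability of $k$ is proportional to $W(k,\sigma)=\pi(k)\int p\,d\Pi(\omega\mid k)$, and for $k\le n/2$,
$$
W(k,\sigma)=\pi(k)\,\sigma^{-n}e^{-R_k/(2\sigma^2)}\prod_{i=1}^k\frac{\sigma z_i}{\sqrt{n_i}}.\tag{5}
$$

Since $g$ is bounded, $z_i\le C$. Now fix any $0<s<S$; the constants in this paragraph may depend on them. If $k\le n/\log n$ and $\sigma\le S$, the argument of $g$ in (4) is bounded by $B+4\bar\sigma+S$ for $|t|\le1$, so $z_i\ge c$. Therefore, for $s\le\sigma\le S$, $k\le n/2$ and $\ell\le n/\log n$,
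$$
\Pi(k\mid Y,\sigma)\le\frac{W(k,\sigma)}{W(\ell,\sigma)}\le\frac{\pi(k)}{\pi(\ell)}\Big(\frac{Ck}n\Big)^{k/2}(Cn)^{\ell/2}\exp\Big(\frac{R_\ell-R_k}{2\sigma^2}\Big).\tag{6}
$$

The next two lemmas fix $S$ and $s$. They play the roles of Lemmas 2 and 3 of Salomond (2018), where the factorization over bins also appears. They are proved in Appendices A and B.

**Lemma 1.** *Under C1 and C2 there are constants $S\ge\bar\sigma$ and $A$ such that, on $\mathcal E$, $\Pi(\sigma>S\mid Y,k)\le e^{-n}$ for all $k\le n/2$, and*
$$
\Pi\big(\|f_{\omega,k}-P_kf\|_\infty>A\xi_k\mid Y,k\big)\le C/n\qquad\text{for all }k\le n/\log n.
$$

**Lemma 2.** *Under C1–C3 there is $s\in(0,S)$ such that, with $N=n^{1/(2\beta+1)}\log^2n$,*
$$
\mathrm E_f\,\Pi(k\le N,\ s\le\sigma\le S\mid Y)\to1,
$$
*uniformly over $\beta\in[\alpha_0,1]$ and $f$ satisfying (3).*

Note that $N/n\le n^{-\alpha_0/2}$, so Lemma 1 applies to every $k\le N$.

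### 4.2 Proof for the test for monotonicity

We use three properties of the discrepancy:
$$
|D(u)-D(v)|\le2\|u-v\|_\infty,\qquad d_\infty(u,\mathcal F)\le D(u),\qquad D(P_kf)\le0\ \text{ for }f\in\mathcal F.\tag{7}
$$
The first is immediate. For the second, compare $u$ with $y\mapsto\inf_{x\le y}u(x)$. The third holds because the bin averages of a non-increasing function are non-increasing.

Write $r=r_n(\alpha)$ and $q=(n/\log n)^{1/(2\alpha+2)}$, so that $r=q^{-\alpha}$ and $nr^2=q^2\log n$.

**Proof of Theorem 1(a).** Take $M_*=2A$. By (7), $D(f_{\omega,k})>\tau_n^k$ implies $\|f_{\omega,k}-P_kf\|_\infty>A\xi_k$. By Lemma 1, this event has posterior probability at most $C/n+\Pi(k>N\mid Y)$. By Lemma 2, this tends to zero in probability. ∎

**Proof of Theorem 1(b).** Let $H\ge1$ be a constant to be chosen. Call $k\le N$ *coarse* if $\|f-P_kf\|_\infty>(L+H)r$. A coarse $k$ is smaller than $q$, so it has a multiple $\ell\in[q,2q]$. Since $\|f-P_\ell f\|_\infty\le Lr$ and $\xi_\ell^2\le2r^2/q$,
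$$
\|P_\ell Y-P_kY\|_\infty\ge Hr-8\bar\sigma\xi_\ell\ge Hr/2 .
$$
The two partitions are nested, and each fine bin contains at least $n/(4q)$ design points. Hence
$$
R_k-R_\ell=\|P_\ell Y-P_kY\|^2\ge\frac n{4q}\cdot\frac{H^2r^2}4=\frac{H^2}{16}\,q\log n .
$$
For $s\le\sigma\le S$, inequality (6) gives
$$
\Pi(k\mid Y,\sigma)\le\pi(k)\exp\Big\{\Big(C-\frac{H^2}{32S^2}\Big)q\log n\Big\}\le\frac{\pi(k)}n
$$
once $H$ is large enough. Sum over coarse $k$ and apply Lemmas 1 and 2 with $\beta=\alpha$. With posterior probability tending to one,
$$
k\le N,\qquad\|f-P_kf\|_\infty\le(L+H)r,\qquad\|f_{\omega,k}-P_kf\|_\infty\le A\xi_N.\tag{8}
$$
Moreover $\xi_N^2/r^2\le n^{-\alpha_0/6}\log^3n\to0$. Take $M=2(L+H)+1$. If $d_\infty(f,\mathcal F)>Mr$, then (7) and (8) give
$$
D(f_{\omega,k})\ge r-2A\xi_N>M_0\xi_N\ge\tau_n^k .\qquad∎
$$

**Proof of Theorem 1(c).** Let $a\in(0,1]$ be a constant to be chosen. Put $h=a/q$ and
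$$
f_n(x)=-\frac L2\,\big(h-|x-1/2|\big)_+^{\alpha}.
$$
Then $f_n\in\mathcal H(\alpha,L)$ and $d_\infty(f_n,\mathcal F)\ge D(f_n)/2=Lh^\alpha/4\ge Lar/4$.

The support of $f_n$ contains at most $4nh$ design points, so
$$
\sum_j|f_n(j/n)|\le2Lnh^{1+\alpha}\le2La\sqrt{n\log n}.
$$
Consequently, for all $k\le n/2$,
$$
\|P_kf_n\|^2\le\frac{2k}n\Big(\sum_j|f_n(j/n)|\Big)^2\le8L^2a^2k\log n,
$$
and therefore
$$
R_1-R_k\le\|P_kY\|^2\le2\|P_kf_n\|^2+2\bar\sigma^2\big(2k+\sqrt{\log n}\big)\le18L^2a^2k\log n.\tag{9}
$$
For $2\le k\le N$ we have $(k/n)^{k/2}\sqrt n=\sqrt k\,(k/n)^{(k-1)/2}\le2^kn^{-\alpha_0k/8}$. So (6) with $\ell=1$ gives, for $s\le\sigma\le S$,
$$
\Pi(k\mid Y,\sigma)\le\big(Cn^{9L^2a^2/s^2-\alpha_0/8}\big)^k .
$$
The constant $s$ does not depend on $a$, so we can choose $a$ with $9L^2a^2/s^2\le\alpha_0/16$. The sum of these bounds over $2\le k\le N$ then tends to zero. By Lemma 2,
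$$
\Pi(k=1\mid Y)\to1\quad\text{in probability under }f_n.
$$
A histogram with one bin has discrepancy zero, so the test accepts with probability tending to one. Take $c_0=La/4$. ∎

**Proof of Theorem 2.** Only Lemma 1 is needed. If $f\in\mathcal F(K)$, then (7) and Lemma 1 bound every term of the maximum by $C/n<\gamma$. Thus $\delta_n^*=0$ on $\mathcal E$.

For an alternative, put $e_n=(\log n/n)^{\alpha/(2\alpha+1)}$ and $k=\lceil e_n^{-1/\alpha}\rceil\le n/\log n$. Then $k^{-\alpha}\le e_n$ and $\xi_k\le2e_n$. Take $M'=2L+4A+2M_0$. Given this $k$, with posterior probability at least $1-C/n>\gamma$,
$$
D(f_{\omega,k})>M'e_n-2Lk^{-\alpha}-2A\xi_k\ge M_0\xi_k .
$$
Thus $\delta_n^*=1$ on $\mathcal E$. ∎

### 4.3 Proof for the test for positivity

The discrepancy $D(u)=-\inf u$ satisfies (7) with $\mathcal F_+$ in place of $\mathcal F$, the second property holding whenever $d_\infty(u,\mathcal F_+)>0$. The null functions allowed for Theorem 1 satisfy (3). The proofs of Theorem 1(a), Theorem 1(b) and Theorem 2 therefore apply unchanged.

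For (c), the same $f_n$ satisfies $d_\infty(f_n,\mathcal F_+)=Lh^\alpha/2$, and the posterior again concentrates on $k=1$. Require also that $a\le M_0/(10L)$. By (9), the overall mean satisfies
$$
|\bar Y_1|=\|P_1Y\|/\sqrt n\le5La\,\xi_1\le\tau_n^1/2.
$$
For $\sigma\le S$, the event $-\omega_1>\tau_n^1$ then forces $|T_1|>M_0\sqrt{\log n}/(2S)$. The density (4) is at most $Ce^{-t^2/2}$, so this event has vanishing posterior probability and the test accepts. ∎

## 5 Discussion

Theorem 2 shows that the discrepancy and the form of the threshold proposed by Salomond (2018) are adequate for the rate (2). The loss comes from averaging over $k$. The posterior chooses one resolution for the whole interval according to squared error, while a violation in supremum norm can be confined to a very short interval.

The test $\delta_n^*$ uses only the posteriors conditional on $k$, but it is not the Bayes rule for the original prior and loss. Reaching (2) with a rule of the form (1) requires leaving the setting of Section 3. The locally refining tree priors of Castillo and Ročková (2021) are natural candidates.

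## References

Arbel, J., Gayraud, G. and Rousseau, J. (2013). Bayesian optimal adaptive estimation using a sieve prior. *Scand. J. Statist.* 40. arXiv:1204.2392.

Baraud, Y., Huet, S. and Laurent, B. (2005). Testing convex hypotheses on the mean of a Gaussian vector. Application to testing qualitative hypotheses on a regression function. *Ann. Statist.* 33. arXiv:math/0504509.

Berger, J. O. and Delampady, M. (1987). Testing precise hypotheses. *Statist. Sci.* 2, 317–352.

Castillo, I. and Ročková, V. (2021). Uncertainty quantification for Bayesian CART. *Ann. Statist.* 49, 3482–3509.

Chakraborty, M. and Ghosal, S. (2021). Convergence rates for Bayesian estimation and testing in monotone regression. *Electron. J. Stat.* 15. arXiv:2008.01244.

Dümbgen, L. and Spokoiny, V. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29, 124–152.

Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* 28, 500–531.

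Ghosal, S. and van der Vaart, A. W. (2007). Convergence rates of posterior distributions for noniid observations. *Ann. Statist.* 35, 192–223.

Rousseau, J. (2007). Approximating interval hypothesis: p-values and Bayes factors. In *Bayesian Statistics 8*. Oxford University Press.

Salomond, J.-B. (2018). Testing un-separated hypotheses by estimating a distance. *Bayesian Anal.* 13, 461–484. Numbering follows arXiv:1303.6466.

Schwarz, G. (1978). Estimating the dimension of a model. *Ann. Statist.* 6, 461–464.

Yoo, W. W. and van der Vaart, A. W. (2017). The Bayes Lepski's method and credible bands through volume of tubular neighborhoods. arXiv:1711.06926.

## Appendix A: Proof of Lemma 1

Given $k\le n/2$, the set $\{\max_i|\omega_i|\le1,\ \bar\sigma/2\le\sigma\le\bar\sigma\}$ has prior mass at least $e^{-Cn}$. On this set $\|Y-f_{\omega,k}\|^2\le Cn$, so $p\ge e^{-Cn}$. On $\{\sigma>S\}$ we have $p\le S^{-n}$. Hence
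$$
\Pi(\sigma>S\mid Y,k)\le e^{Cn}S^{-n}\le e^{-n}
$$
for a large enough constant $S$.

If $k\le n/\log n$ and $\sigma\le S$, the densities (4) are at most $Ce^{-t^2/2}$. So $\max_i|T_i|\le2\sqrt{\log n}$ outside a set of conditional posterior probability at most $Ckn^{-2}\le C/n$. When this bound holds,
$$
\|f_{\omega,k}-P_kf\|_\infty\le\max_i\frac{\sigma|T_i|}{\sqrt{n_i}}+\sigma_0\|P_k\epsilon\|_\infty\le(3S+4\bar\sigma)\,\xi_k .\qquad∎
$$

## Appendix B: Proof of Lemma 2

Expanding the square gives
$$
R_k-\sigma_0^2\|\epsilon\|^2=b_k^2+2\sigma_0\langle f-P_kf,\epsilon\rangle-\sigma_0^2\|P_k\epsilon\|^2.
$$
On $\mathcal E$, the cross term is at most $b_k^2+4\sigma_0^2\log n$ in absolute value. Thus, for $k\le n/2$,
$$
-\sigma_0^2(2k+5\log n)\le R_k-\sigma_0^2\|\epsilon\|^2\le2b_k^2+4\sigma_0^2\log n.\tag{10}
$$
Put $\ell=\lceil n^{1/(2\beta+1)}\rceil$. Then $b_\ell^2\le B^2\ell$ by (3), and $\log n\le\ell=o(n/\log n)$.

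*Step 1: $k\le\eta n$, for any fixed $\eta>0$.* This is the standard argument for sets of small prior mass; see Ghosal, Ghosh and van der Vaart (2000). Let $p_0=\sigma_0^{-n}e^{-\|\epsilon\|^2/2}$ be the true likelihood, and fix $t\in(0,1]$. By (10), $R_\ell\le n\sigma_0^2+o(n)$. So (5) gives
$$
W(\ell,\sigma)\ge\sigma_0^{-n}e^{-(1+t)n/2-o(n)}\qquad\text{for }\sigma\in[\sigma_0/\sqrt{1+t},\,\sigma_0].
$$
The prior mass of this interval is a positive continuous function of $\sigma_0\in[\underline\sigma,\bar\sigma]$, so it is bounded below. Hence, on $\mathcal E$,
$$
\int p\,d\Pi\ge e^{-tn}p_0.\tag{11}
$$
Since $\mathrm E_f(p/p_0)=1$, Fubini's theorem gives
$$
\mathrm E_f\{\mathbb I_{\mathcal E}\,\Pi(k>\eta n\mid Y)\}\le e^{tn}\,\Pi(k>\eta n)\le Ce^{(t-c\eta)n}.
$$
This tends to zero if $t$ is chosen small enough.

*Step 2: $s\le\sigma\le S$.* For $k\le n/8$, (10) gives $R_k\ge n\underline\sigma^2/2$. Hence $p\le\phi(\sigma)^n$, where $\phi(\sigma)=\sigma^{-1}e^{-\underline\sigma^2/(4\sigma^2)}$. By (11) with $t=1$, $\int p\,d\Pi\ge e^{-Cn}$. Since $\phi(\sigma)\to0$ as $\sigma\to0$, a small enough constant $s$ satisfies
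$$
\Pi(k\le n/8,\ \sigma<s\mid Y)\le e^{-n}.
$$
Lemma 1 gives the same bound for $\{k\le n/8,\ \sigma>S\}$.

*Step 3: $k\le N$.* By (10), $R_\ell-R_k\le C(\ell+k)$. For $s\le\sigma\le S$ and $k\le n/2$, inequality (6) therefore gives
$$
\Pi(k\mid Y,\sigma)\le\pi(k)\,e^{C\ell\log n}\,(C'k/n)^{k/2}
$$
for a constant $C'$. Take $\eta=\min(1/8,1/C')$. The sum over $N<k\le\eta n$ is at most
$$
e^{C\ell\log n}\,\Pi(k>N)\le Ce^{C\ell\log n-cN}\to0.
$$
Together with Steps 1 and 2, this proves the lemma. ∎

## Appendix C: Proof of Proposition 1

We have $f\in\mathcal H(1,2K)$, and the first bin shows that $\|f-P_kf\|_\infty\ge K/(4k)$. The derivation of (8) did not use separation from $\mathcal F$. Applying it and Lemma 2 with $\alpha=1$ and $L=2K$, we may restrict to $n^{1/5}\le k\le N$ and $s\le\sigma\le S$. Fix such $k$ and $\sigma$.

The interval $[1/2,1]$, on which $f=0$, contains at least $k/5$ disjoint pairs of adjacent bins. Since $\sum_in_i\bar\epsilon_i^{\,2}\le3k$, at most $k/10$ bins have $n_i\bar\epsilon_i^{\,2}>30$. So at least $k/10$ pairs have $|\bar Y_i|\le C\sqrt{k/n}=o(\xi_k)$ in both bins.

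For $|t|\le\sqrt{\log n}$ the argument of $g$ in (4) stays bounded, so that density is at least $ce^{-t^2/2}$. Put $t_n=\sqrt{\log n}/4$. Each of the events $T_i>t_n$ and $T_i<-t_n$ has conditional probability at least $ce^{-(t_n+1)^2/2}\ge n^{-1/20}$. Each of the above pairs therefore satisfies, independently and with probability at least $n^{-1/10}$,
$$
\omega_{i+1}-\omega_i\ge2st_n\sqrt{k/(2n)}-o(\xi_k)>s\xi_k/3 .
$$
The probability that none does is at most $\exp(-n^{1/10}/10)$. So if $M_0\le s/3$, the test rejects with probability tending to one. ∎

## Appendix D: The unrestricted positivity null

Take $\gamma=1/2$, let $g$ be standard Gaussian, and give $\sigma^2$ the inverse gamma law with parameters $(1,1/2)$. Conditions C1 and C2 hold. After $\sigma$ is integrated out, the posterior density of $(k,\omega)$ with respect to the prior is proportional to
$$
\left(\frac{1+\|Y\|^2}{1+\|Y-f_{\omega,k}\|^2}\right)^{1+n/2}\le\big(2+2\|f_{\omega,k}\|^2\big)^{1+n/2}.
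$$
The right side is integrable under the prior. Fix $n$ and $\epsilon$, take $f\equiv t$ and let $t\to\infty$. The left side tends to one, so by dominated convergence the posterior of $(k,\omega)$ tends to its prior.

As $n\to\infty$, the prior probability of $\{-\min_i\omega_i>\tau_n^k\}$ tends to $\sum_k\pi(k)(1-2^{-k})>1/2$. Hence, for every $M_0$ and all large $n$,
$$
\sup_{f\in\mathcal F_+}\mathrm E_f\delta_n^\pi=1 .\qquad∎
$$
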